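\documentclass{PoS}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\cO{{\cal O}}
\def\mg{\mathbf{g}}
\def\tg{\tilde{\mathbf{g}}}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}

\title{Complete black holes in Asymptotically Safe Gravity with a running cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\ShortTitle{Complete black holes with a running cosmological constant}

\abstract{
The renormalization group improved Schwarzschild black hole owes its regular core to the omission of the running cosmological constant. At a fixed point with $\lambda_*>0$ this coupling restores the singularity. In this note we show that the singularity lies at infinite distance when intervals are measured in units of the running Planck length. Above a threshold mass the resulting black hole is geodesically complete and globally hyperbolic, has no inner horizon, and carries the one-loop correction to the potential. Its curvature is bounded independently of the mass, and its Kretschmann scalar tends to $\frac{97}{12}(g_*\lambda_*)^2$ in the core. The interior remains future complete, with bounded curvature, under the backreaction of spherically symmetric scalar fields or crossing null fluxes of arbitrary amplitude. The properties of the flow needed for these results are proved for the Einstein-Hilbert truncation with the optimized cutoff.
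}

\begin{document}
%--------------------------------------------------------------------------
%\section{Introduction}
%--------------------------------------------------------------------------
The black holes seen by astronomers agree well with general relativity. The same theory predicts that whatever falls into them meets infinite curvature in finite time, and a quantum theory of gravity should say what replaces this prediction. In the Asymptotic Safety scenario \cite{Weinberg} the question is usually approached through the effective average action $\Gamma_k$ \cite{Reuter}, whose couplings approach a non-Gaussian fixed point (NGFP) as $k\to\infty$. Bonanno and Reuter \cite{BR} inserted the running Newton constant into the Schwarzschild solution. Saueressig, Alkofer, D'Odorico and Vidotto \cite{SADV} identified the outcome as a Hayward geometry \cite{Hayward} with the attributes of a Planck star \cite{RV}: a one-loop tail, a bounded Kretschmann scalar and a de Sitter core.

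This picture faces two obstacles. First, the flow also generates a cosmological constant, which brings the singularity back \cite{KS,SADV}. Adeifeoba, Eichhorn and Platania \cite{AEP} found that a regular core requires $\lambda_*=0$ and critical exponents with real part at least two. The NGFP of the Einstein-Hilbert truncation considered below has $\lambda_*>0$. Other constructions turn to unimodular gravity, where $\Lambda$ does not run \cite{Torres,Carone}, or accept an integrable singularity \cite{Estrada}. Second, a de Sitter core comes with an inner horizon. Ori-model studies of this horizon find unbounded curvature, although the growth rate is debated \cite{BKS,CR21,Borissova}.

We address both obstacles by keeping the running cosmological constant and measuring the geometry with the running Planck length. The role of running units near a fixed point was stressed in \cite{PP,Wetterich}, and Weyl rescalings and more general field redefinitions have been used to remove the singularity of classical black holes \cite{Prester,BMR,DNSW}. Here the rescaling is fixed by the renormalization group (RG) trajectory. Theorem \ref{static} shows that it yields a complete black hole for $\lambda_*>0$, and Theorem \ref{dynamic} shows that the completeness of the interior survives large perturbations.

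We set $G_0=1$, write $g_k=k^2G_k$ and $\lambda_k=\Lambda_k/k^2$, and denote $k\partial_k$ by a dot. The symbol $\asymp$ means that a ratio lies between two positive constants. An RG trajectory is called \emph{admissible} if $g_k$ and $\lambda_k$ are smooth and positive for $k>0$, if $G_k$ and $\lambda_k$ are smooth in $k^2$ at $k=0$ with
\be\label{IR}
G_k=1-\omega k^2+\cO(k^4)\,,\qquad \lambda_k=\cO(k^2)\,,\qquad \omega>0\,,
\ee
and if there are $g_*,\lambda_*,\theta>0$ such that, for every $j\ge0$,
\be\label{UV}
(k\partial_k)^j\,(g_k-g_*\,,\,\lambda_k-\lambda_*)=\cO(k^{-\theta})\qquad (k\to\infty)\,.
\ee
Complex critical exponents are allowed. The main example is the Type IIa trajectory of the Einstein-Hilbert truncation used in \cite{SADV}. For the optimized cutoff \cite{Reuter,Litim,CPR}, and with $x=(1-2\lambda)^{-1}$, $y=g/\pi$, the flow reads
\be\label{beta}
\begin{split}
&\dot g=(2+\eta)g\,,\qquad \dot\lambda=-(2-\eta)\lambda+\tfrac y2\left(5x-4-\tfrac56\eta x\right),\\
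&\eta=-4y\,(9x^2-5x+7)/\Delta\,,\qquad \Delta=12-y\,(6x^2-5x)\,.
\end{split}
\ee
The crossover from the Gaussian fixed point to the NGFP is familiar from numerical integration \cite{RS}. We include a proof, so that the results below do not depend on numerics.

\begin{proposition}
The trajectory of \eqref{beta} that leaves the Gaussian fixed point into $g>0$ is admissible, with $\omega=11/6\pi$.
\end{proposition}

\begin{proof}
Multiplying the vector field by $\Delta$ gives $x'=xA$, $y'=yB$, where
\be
\begin{split}
&A=-24(x-1)+yA_1+y^2A_2\,,\qquad B=24-2yS\,,\qquad S=24x^2-15x+14\,,\\
&A_1=-24x^3+94x^2-86x+28\,,\qquad A_2=\tfrac13x^2(97x+10)\,.
\end{split}
\ee
Consider the simply connected region
\[
{\cal T}=\{\,0\le y\le\tfrac25\,,\ \ 1+\tfrac54y^2\le x\le\tfrac{13}4\,,\ \ xy\le\tfrac34\,\}\,.
\]
There $\Delta\ge12-\frac34\cdot\frac{29}2>0$, so the reparametrization is regular. The line $y=0$ is invariant, and the flow points inward on the other four sides:
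\begin{itemize}
\item On $x=1+\frac54y^2$ we have $1\le x\le\frac65$, so $A_1\ge12$, $A_2>30$ and $S\ge23$. Thus $x'\ge12y$, while $(\frac54y^2)'\le\frac52y^2(24-46y)<8y$.
\item On $y=\frac25$ we have $x\ge\frac65$, so $S>30$ and $B<0$.
\item On $xy=\frac34$ we have $x\ge\frac{15}8$, so $A+B=-18x^2+\frac{459}{16}x+\frac{63}8<0$.
\item On $x=\frac{13}4$ the function $A$ is convex in $y$ and negative at $y=0$ and at $y=\frac3{13}$.
\end{itemize}
The Gaussian fixed point $(1,0)$ is a saddle with stable manifold $y=0$. Its unstable manifold $x=1+y/4+\cO(y^2)$ enters ${\cal T}$ and therefore stays there. For $y>0$ in ${\cal T}$,
\be\label{dulac}
\begin{split}
x^2\,{\rm div}\big[x^{-2}(xA,yB)\big]&=y\left[-48x^3-2x^2+60x-84+\tfrac y3(194x^3+10x^2)\right]\\
&\le y\,(-22x^3+60x-84)<0\,,
\end{split}
\ee
so Dulac's criterion excludes periodic orbits.

On the curve $B=0$ one finds $A=-4\Delta\, c(x)/S$ with $c=24x^3-59x^2+41x-14$. This cubic is convex for $x\ge1$ and negative at $x=1$. Hence it has exactly one root in this range, and its slope there is positive. The root is the NGFP, with $g_*\approx0.707$ and $\lambda_*\approx0.193$. At this point the Jacobian has negative trace by \eqref{dulac}, and its determinant is $xy\,\partial_yB\,(dA/dx)_{B=0}>0$. It is therefore a hyperbolic sink.

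By the Poincar\'e-Bendixson theorem the limit set of the trajectory contains an equilibrium. If it contained the saddle, it would contain a point with $y=0$, $x>1$. The backward orbit of such a point leaves ${\cal T}$, which is impossible. So the trajectory converges to the sink, and \eqref{UV} follows. On the analytic unstable manifold, $\dot g=2g-\frac{11}{3\pi}g^2+\cO(g^3)$. Thus $g$ and $\lambda$ are analytic in $k^2$ at $k=0$, and \eqref{IR} holds after normalizing $k$.
\end{proof}

%--------------------------------------------------------------------------
%\section{Renormalization group improving black holes in running Planck units}
%--------------------------------------------------------------------------
From now on we fix an admissible trajectory. Improving the Schwarzschild-de Sitter solution as in \cite{KS,SADV} gives
\be\label{metric}
\mg=-f\,dt^2+f^{-1}dr^2+r^2d\Omega_2^2\,,\qquad f=1-\frac{2G_k\,m}r-\frac13\Lambda_k\,r^2\,.
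\ee
No choice of $k(r)$ makes this metric regular. Indeed, put $\psi=(1-f)/r^2$. Where $k\le1$ we have $\psi\ge c\,m/r^3$ with a constant $c>0$. Where $k\ge1$ we have $\psi\ge c\,(m/k^2r^3+k^2)\ge2c\,(m/r^3)^{1/2}$. The Kretschmann scalar is at least $4\psi^2$, so it diverges as $r\to0$. This extends the obstruction of \cite{AEP} from power laws to arbitrary identifications.

We use the standard identification of $k$ with the classical curvature scale \cite{BR,PS,BCR},
\be\label{cutoff}
k^2=b\,m/r^3\,,\qquad b>0\,.
\ee
It agrees with the proper-time rule mentioned in \cite{SADV}. For $b=9\xi^2/2$ it is also the core limit of the proper-distance rule used there. Then
\be\label{Z}
f=1-\frac{2mZ(k)}r\,,\qquad Z=G_k+\frac b6\,\lambda_k\,.
\ee
The function $Z$ runs from $1$ to $Z_*=b\lambda_*/6$, and its infimum $Z_0$ is positive.

The metric $\mg$ expresses intervals in terms of the infrared Planck length, a scale absent from the fixed point theory. In terms of the Planck length at the local scale $k$, the geometry is
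\be\label{planck}
\tg=W\,\mg\,,\qquad W=1/G_k\,,\qquad R=r\sqrt W\,,
\ee
where $R$ is the areal radius of $\tg$. A particle whose mass runs in proportion to the Planck mass follows a geodesic of $\tg$. The two metrics have the same light cones and agree as $k\to0$. Put $L^2=3/(g_*\lambda_*)$.

\begin{theorem}\label{static}
There is a mass $m_1$, depending only on the trajectory and on $b$, such that the following holds for all $m\ge m_1$.
\begin{enumerate}
\item[(a)] At large distance $-\tg_{tt}=1-2m/R+\omega b\,m/R^3+\cO(R^{-4})$.
\item[(b)] The function $f$ has exactly one zero $r_+(m)$. It is simple and increases with $m$.
\item[(c)] Every polynomial invariant of the Riemann tensor of $\tg$ is bounded by a constant independent of $r$ and $m$. The Kretschmann scalar satisfies $\tilde K\to\frac{97}{12}(g_*\lambda_*)^2$ as $r\to0$.
\item[(d)] The Kruskal extension of $\tg$ is geodesically complete and globally hyperbolic.
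\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{IR} and \eqref{cutoff}, $W=1+\omega bm/r^3+\cO(r^{-6})$, $f=1-2m/r+\cO(r^{-4})$ and $R=r+\cO(r^{-2})$. Multiplying $W$ and $f$ gives the claim.

(b) For $r\le mZ_0$ we have $rf\le-mZ_0$. For $r\ge mZ_0$ we have $k^2\le b/(m^2Z_0^3)$. Since $\dot Z\to0$ as $k\to0$, we can choose $m_1$ so that $|\dot Z|\le Z_0/6$ in this range. There
\be
\partial_r(rf)=1+3m\dot Z/r\ge\tfrac12\,,\qquad \partial_m(rf)=-2Z-\dot Z<0\,,
\ee
which proves (b).

(c) The curvature operator is diagonal in the static frame. With a prime denoting $\partial_r$, its eigenvalues are
\be\label{sectional}
\begin{aligned}
K_1&=-\frac1{2W}\Big(\frac{(Wf)'}W\Big)'\,,&\qquad K_2&=-\frac{(Wf)'R'}{2W^2R}\,,\\
K_3&=-\frac fW\frac{R''}R-\frac12\Big(\frac fW\Big)'\frac{R'}R\,,&\qquad K_4&=\frac1{R^2}\Big(1-\frac fWR'^2\Big)\,,
\end{aligned}
\ee
and $\tilde K=4(K_1^2+2K_2^2+2K_3^2+K_4^2)$. Let $\nu=k^2/(1+k^2)$. Admissibility gives $W\asymp1+k^2$ and, with constants independent of $m$,
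\[
|(r\partial_r)^j\ln W|\le C\nu\quad(j=1,2)\,,\qquad |(r\partial_r)^j(f-1)|\le Ck^2r^2\quad(j=0,1,2)\,.
\]
Each $r^2WK_i$ is a polynomial in these five quantities. It has no constant term and is affine in the last three. Hence
\be
|K_i|\le C\,\frac{k^2r^2+\nu}{r^2(1+k^2)}=C\nu\Big(1+\frac1{r^2+bm/r}\Big)\le C\,(1+m^{-2/3})\,.
\ee
By continuity the resulting bounds on the invariants also hold at the horizon. As $r\to0$ we have $W\simeq bm/(g_*r^3)$ and $f\simeq-2mZ_*/r$, and \eqref{UV} allows these relations to be differentiated. Thus $L^2(K_1,K_2,K_3,K_4)\to(4,1,\frac14,\frac14)$ and $\tilde K\to291/(4L^4)$, which is the stated value.

(d) Let $\chi(r)$ be a smooth solution of $f\chi'=f'(r_+)\chi$ that is positive for $r<r_+$. Then $\chi'<0$, and $\chi(0)$ is finite. In Kruskal coordinates,
\[
\tg=-N\,dx^+dx^-+R^2d\Omega_2^2\,,\qquad x^+x^-=\chi(r)\,,\qquad N=-\frac{4Wf}{f'(r_+)^2\chi}>0\,,
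\]
on the region $x^+x^-<\chi(0)$. This is the causal structure of the Schwarzschild spacetime, and $x^++x^-=0$ is a Cauchy surface.

A geodesic with affine parameter $s$, squared norm $-\mu$, energy $E$ and angular momentum $J$ obeys
\be
W^2\,(dr/ds)^2=E^2-f\,(\mu W+J^2/r^2)\,.
\ee
So $|dr/ds|\le Cr$ near $r=0$ and $|dr/ds|\le C$ near infinity. On a bounded interval of $s$, therefore, $r$ stays in a compact subset of $(0,\infty)$. Using $N\,\frac{dx^+}{ds}\frac{dx^-}{ds}=\mu+J^2/R^2$, the geodesic equations become
\be
\frac d{ds}\Big(N\frac{dx^\pm}{ds}\Big)=\frac{x^\pm}{\chi'}\Big[\frac{N'}N\Big(\mu+\frac{J^2}{R^2}\Big)-\frac{2J^2R'}{R^3}\Big]\,.
\ee
Along the geodesic these are linear equations with bounded coefficients. Hence $x^\pm$ and $dx^\pm/ds$ stay bounded, and the geodesic can be continued.
\end{proof}

The choice $b=2\tilde\omega/\omega$ turns the last term in (a) into the correction $2\tilde\omega m/R^3$ matched to effective field theory in \cite{SADV}.\footnote{As in \cite{SADV}, the matching concerns the time-time component only.} Since $R^2\asymp r^2+bm/r$, the spheres shrink to a radius of order $m^{1/3}$, the size associated with a Planck star, and then expand forever. The core curvature depends neither on $m$ nor on $b$, and for the flow \eqref{beta} it is $\tilde K\approx0.15$. No weaker power-law rescaling would give completeness. For $W\propto k^{2a}$ the interior geodesics $t={\rm const}$ have length $\int(W/|f|)^{1/2}dr$, which is finite for $a<1$.

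To test stability we need field equations. Write $\mg=h_{ab}dx^adx^b+r^2d\Omega_2^2$, and let $m$ be a function on the two-dimensional orbit space. We keep $k$, $f$ and $W$ as the same functions of $(r,m)$. For matter with $h^{ab}T_{ab}=0$ we impose
\be\label{eom}
\nabla_ar\nabla^ar=f\,,\qquad \nabla_am=4\pi r^2\,T_{ab}\nabla^br\,,\qquad \nabla_a\nabla_br=\tfrac12f_r\,h_{ab}+2\pi r^2f_m\,T_{ab}\,,
\ee
where $f_r$ and $f_m$ are partial derivatives of $f(r,m)$. For $Z=1$ these are Einstein's equations, and in vacuum they give \eqref{metric}. Wherever $f_m\ne0$ they are the second-order field equations of \cite{KMT,CRmaster}, with potential function $4m(r,\nabla_ar\nabla^ar)$. Borissova and Carballo-Rubio \cite{BCR} applied that framework to RG improvement without a cosmological constant.

We treat two kinds of matter, distinguished by a parameter $\sigma$. The first ($\sigma=1$) is a massless scalar with $\Box_\mg\phi=0$. The second ($\sigma=0$) consists of ingoing and outgoing null dust, as in the mass inflation model of \cite{PI}. Null dust obeys the same equations with respect to $\mg$ and $\tg$.

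In the trapped region $f<0$ choose future-increasing null coordinates $u,v$ with $r_u,r_v<0$. The first equation in \eqref{eom} gives $h=4r_ur_vf^{-1}du\,dv$. The others reduce to
\be\label{null}
r_{uv}=r_ur_v\,f_r/f\,,\qquad m_u=2\pi r^2f\,T_{uu}/r_u\,,\qquad m_v=2\pi r^2f\,T_{vv}/r_v\,.
\ee
The $uu$ and $vv$ components of the last equation in \eqref{eom} follow from \eqref{null} by differentiating $h$. Define
\be
\begin{split}
&\tau=\ln(r_0^2/r^2)\,,\qquad D_u=\tau_u^{-1}\partial_u\,,\qquad D_v=\tau_v^{-1}\partial_v\,,\\
&Y=-\frac{rf}m=2Z-\frac rm\,,\qquad \epsilon=\tfrac12\,r\partial_r\ln Y=-\frac{3\dot Z+r/m}{2Y}\,.
\end{split}
\ee
Write $T_{uu}=p^2\tau_u^2$ and $T_{vv}=q^2\tau_v^2$, so that $p=D_u\phi$ and $q=D_v\phi$ for the scalar. Together with the wave equation, or with $\partial_v(r^2T_{uu})=\partial_u(r^2T_{vv})=0$ for dust, \eqref{null} becomes
\begin{align}
\tau_{uv}&=(1-\epsilon)\,\tau_u\tau_v\,,\label{eqtau}\\
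D_u\ln m&=4\pi Yp^2\,,\qquad D_v\ln m=4\pi Yq^2\,,\label{eqm}\\
D_vp&=\tfrac12(\sigma q-p)+\epsilon p\,,\qquad D_uq=\tfrac12(\sigma p-q)+\epsilon q\,.\label{eqpq}
\end{align}
The metric in running Planck units is
\be\label{tgdyn}
\tg=-U\,\tau_u\tau_v\,du\,dv+R^2d\Omega_2^2\,,\qquad U=\frac b{g_kY}\,,\qquad R^2=\frac{b\,m}{g_k\,r}\,.
\ee
This form explains the stability. At the fixed point $U=L^2$ and $\epsilon=0$, whatever the value of $m$. Then \eqref{eqtau} makes the radial part of $\tg$ exactly two-dimensional de Sitter space, and matter affects only the size of the spheres.

We prescribe data on a cylinder $\Sigma=\{r=r_0\}$ inside the black hole. Choose coordinates with $\Sigma=\{u+v=0\}$ and $\tau_u=\tau_v=1$ on $\Sigma$, and let $z=(v-u)/2\in\mathbb R$. The data are functions $p(z)$, $q(z)$ and $m(z)\ge m_0>0$ satisfying
\be\label{constraint}
d\ln m/dz=4\pi Y\,(q^2-p^2)\,.
\ee
We require that $\inf Y>0$ on ${\cal K}=\{0<r\le r_0\,,\ m\ge m_0\}$. This holds if $r_0<2m_0Z_0$. It also holds whenever $m_0\ge m_1$ and $r_0<r_+(m_0)$. In that case $Y\ge Z_0$ for $r\le mZ_0$, and the rest of ${\cal K}$ lies in a compact set on which $Y>0$ by Theorem \ref{static}(b). For example, any compactly supported $p$ and $q$ are allowed if $m(-\infty)$ is large enough.

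\begin{theorem}\label{dynamic}
Let $p(z)$ and $q(z)$ be smooth and bounded together with each of their derivatives. No smallness is assumed. The maximal future development of the data has the following properties with respect to $\tg$.
\begin{enumerate}
\item[(a)] Every causal geodesic is future complete.
\item[(b)] The Riemann tensor and each of its covariant derivatives are bounded in orthonormal frames adapted to the surfaces $\tau={\rm const}$. Every freely falling observer measures bounded tidal forces.
\item[(c)] Along every future inextendible causal curve, $p$ and $q$ tend to a common limit $p_\infty$, and
\be\label{limit}
\tilde K\to\frac{(g_*\lambda_*)^2}{36}\,\big(256+32\zeta^2+3\zeta^4\big)\,,\qquad \zeta=1+16\pi Z_*\,p_\infty^2\,.
\ee
For null dust $p_\infty=0$, and $m$ grows by at most a bounded factor. The core then returns to the vacuum curvature of Theorem \ref{static}.
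\end{enumerate}
\end{theorem}

The bound on $p,q$ obtained below is the analogue of the bound on $r^2\partial\phi$ in general relativity \cite{AZ}, and the existence of $p_\infty$ corresponds to the Kasner asymptotics of \cite{Li}. The proof does not use these results.

\begin{proof}
\emph{Local solution.} Put $T=D_v-D_u$, so that $T\tau=0$ and $T=\partial_z$ on $\Sigma$. Equation \eqref{eqtau} gives
\be\label{comm}
[D_u,D_v]=[D_u,T]=[D_v,T]=-(1-\epsilon)\,T\,.
\ee
Equations \eqref{eqtau}, \eqref{eqpq} and the second equation in \eqref{eqm} form a semilinear hyperbolic system for $(\tau,\tau_u,\tau_v,m,p,q)$. Let ${\cal Q}\subset\{u+v\ge0\}$ be its maximal development.

To recover the first equation in \eqref{eqm}, set $\Phi=4\pi mY$ and ${\cal C}=D_um-\Phi p^2$. Using \eqref{comm} and $\partial_\tau\Phi=-\epsilon\Phi$ at fixed $m$, one finds
\[
D_v{\cal C}=(\Phi_mq^2-1+\epsilon)\,{\cal C}\,.
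\]
Since ${\cal C}=0$ on $\Sigma$ by \eqref{constraint}, it vanishes on ${\cal Q}$. For $\sigma=1$, \eqref{eqpq} and \eqref{comm} show that $p\,\tau_u\,du+q\,\tau_v\,dv$ is closed, and this defines $\phi$.

Both $\tau$ and $m$ are nondecreasing toward the future, so $(r,m)$ stays in ${\cal K}$. There $k^{-2}\le r^3/(bm_0)$ and $r/m\le r/m_0$. By \eqref{UV} there is a $\delta\in(0,\frac12)$ with
\be\label{symbols}
\epsilon\,,\quad Y-2Z_*\,,\quad U-L^2\,,\quad g_k-g_*\ =\ \cO(e^{-\delta\tau})\,.
\ee
The same bound holds for all their partial derivatives with respect to $\tau$ and $\ln m$. Moreover $Y\asymp U\asymp g_k\asymp1$ and $R^2\ge c\,e^{\tau/2}$.

\emph{Basic estimate.} Let $n\ge0$, and suppose that two functions with bounded data on $\Sigma$ satisfy
\be\label{model}
\begin{split}
D_vP&=\tfrac12(\sigma Q-P)-nP+e_1P+S_1\,,\\
D_uQ&=\tfrac12(\sigma P-Q)-nQ+e_2Q+S_2\,,
\end{split}
\ee
with $|e_i|\le Ce^{-\delta\tau}$ and $|S_i|\le S(\tau)$. In the compact causal past of a point, let $M(\tau)$ be the maximum of $|P|$ and $|Q|$ on a level set of $\tau$. Along their respective null rays, $D_u$ and $D_v$ act as $d/d\tau$. Therefore
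\[
e^{(n+1/2)\tau}M(\tau)\le M(0)+\int_0^\tau e^{(n+1/2)\tau'}\Big[\big(\tfrac\sigma2+Ce^{-\delta\tau'}\big)M+S\Big]d\tau'\,.
\]
With $\gamma=n+(1-\sigma)/2$, Gr\"onwall's inequality yields
\be\label{gronwall}
M(\tau)\le Ce^{-\gamma\tau}\Big[M(0)+\int_0^\tau e^{\gamma\tau'}S\,d\tau'\Big]\,,
\ee
where $C$ does not depend on the point.

\emph{Global existence.} For $n=0$ and $S=0$ this gives
\be\label{pq}
|p|+|q|\le Ce^{-(1-\sigma)\tau/2}\,.
\ee
By \eqref{eqm}, $\ln m$ increases by at most $C\tau$, and by at most $C$ if $\sigma=0$. Integrating $D_v\ln\tau_u=D_u\ln\tau_v=1-\epsilon$ gives $\tau_u\asymp\tau_v\asymp e^\tau$. Consequently $u+v$ is bounded on ${\cal Q}$, and all unknowns are bounded in any backward characteristic triangle in which $\tau$ is bounded. A solution of a semilinear system continues as long as this is the case. A causal curve with bounded $\tau$ therefore remains in a compact subset of ${\cal Q}\times S^2$. Hence $\tau\to\infty$ along every future inextendible causal curve.

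\emph{Derivatives.} We show by induction that all derivatives of $p$ and $q$ with respect to $D_u,D_v$ are bounded. Assume this through order $n-1$, where $n\ge1$. By \eqref{eqm} the derivatives of $\ln m$ of orders $1$ to $n$ are bounded. By \eqref{symbols} those of $\epsilon$ through order $n$ are $\cO(e^{-\delta\tau})$.

Apply $T^n$ to \eqref{eqpq} and use \eqref{comm}. The pair $(T^np,T^nq)$ satisfies \eqref{model} with $e_i=(n+1)\epsilon$. The sources are linear combinations of $(T^j\epsilon)\,T^{n-j}p$ and $(T^j\epsilon)\,T^{n-j}q$ with $1\le j\le n$. So \eqref{gronwall} gives
\be\label{Tn}
|T^np|+|T^nq|\le C_n\,e^{-\delta\tau}\,.
\ee
Up to commutators of lower order, any $n$th derivative of $p$ is a combination of $T^np$ and derivatives of order $n-1$ of $D_vp$. The latter are bounded by \eqref{eqpq}. The same argument applies to $q$ with $D_u$ in place of $D_v$, and the induction closes.

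\emph{Curvature.} The null frame $(D_u,D_v)$ has $\tg(D_u,D_v)=-U/2$ and
\be\label{conn}
\tilde\nabla_{D_v}D_u=-(1-\epsilon)D_u\,,\qquad \tilde\nabla_{D_u}D_u=(1-\epsilon+D_u\ln U)\,D_u\,,
\ee
together with the relations obtained by exchanging $u$ and $v$. The curvature of the warped product \eqref{tgdyn} is built from the Gauss curvature of the orbit space, from $R^{-1}\tilde\nabla\tilde\nabla R$, and from $(1-|\tilde\nabla R|^2)/R^2$. Its frame components, and those of its covariant derivatives, are thus polynomials in $U^{\pm1/2}$, $R^{-2}$, $\epsilon$ and derivatives of $\epsilon$, $\ln U$ and $\ln R$. All of these are bounded. This proves the first part of (b).

\emph{Geodesics.} Consider a future inextendible causal geodesic with squared norm $-\mu\le0$ and angular momentum $J$. Write the projection of its tangent as $\alpha D_u+\beta D_v$ with $\alpha,\beta\ge0$. Then $U\alpha\beta=\mu+J^2/R^2$ is bounded, and \eqref{conn} gives
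\be
\frac{d\alpha}{ds}=-(1-\epsilon+D_u\ln U)\,\alpha^2+(1-\epsilon)\,\alpha\beta-\frac{2J^2}{UR^2}\,D_v\ln R\,.
\ee
Once $\tau$ is large this implies $d\alpha/ds\le-\alpha^2/2+C$. So $\alpha$ is bounded, and by symmetry so is $\beta$. Since $d\tau/ds=\alpha+\beta$ and $\tau\to\infty$, the affine parameter is unbounded. This proves (a). The angular speed $J/R$ is bounded as well. The rest frame of a timelike geodesic therefore differs from the adapted frame by a bounded boost, which completes (b).

\emph{Late times.} For $\sigma=1$, \eqref{eqpq} gives
\[
D_u(q-p)=-(1-\epsilon)(q-p)+Tp\,,
\]
so $q-p=\cO(e^{-\delta\tau})$ by \eqref{Tn}. For $\sigma=0$ use \eqref{pq} instead. In both cases \eqref{eqpq} and \eqref{Tn} show that all first derivatives of $p$ and $q$ are $\cO(e^{-\delta\tau})$. Hence $p$ and $q$ converge to a common value along any future inextendible causal curve.

By \eqref{eqm} and \eqref{tgdyn}, both $D_u\ln R$ and $D_v\ln R$ tend to $\frac14+4\pi Z_*p_\infty^2=\zeta/4$, and their first derivatives tend to zero. The curvature components thus converge to their values for $U=L^2$, $\epsilon=0$, $R\propto e^{\zeta\tau/4}$ and $R^{-2}\to0$. These are the values for a homogeneous cosmology with constant Hubble rates $H_\parallel=2/L$ and $H_\perp=\zeta/(2L)$. Its Kretschmann scalar is $4(H_\parallel^4+2H_\parallel^2H_\perp^2+3H_\perp^4)$, which is \eqref{limit}.
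\end{proof}

%--------------------------------------------------------------------------
%\section{Conclusions and outlook}
%--------------------------------------------------------------------------
In summary, a positive fixed point value of the cosmological constant is compatible with a complete black hole when the geometry is measured in running Planck units. The one-loop tail and the bounded curvature emphasized in \cite{SADV} are retained, and the curvature bound is uniform in the mass. The conditions on $\lambda_*$ and on the critical exponents found in fixed units \cite{AEP} are not needed. The running cosmological constant removes the inner horizon, and the de Sitter patch is replaced by an eternally expanding core that persists under large spherical perturbations. This gives a concrete meaning to the suggestion of \cite{SADV,KSreview} that the singularity induced by $\Lambda_k$ belongs to the fixed point regime itself: it is the infinite future of the core.

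These are statements about the improved geometry and the equations \eqref{eom}, which model $\Gamma_k$ and are not derived from it. The choice of units is part of the model. The metric $\mg$ remains singular, and a clock whose mass did not run would still reach $r=0$ in finite time. With matter present, the curvature bound depends on the data. The exterior evolution, the center of a collapsing star and non-spherical perturbations are not covered here. They are the next steps toward a description of the whole collapse.

\end{document}
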